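\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\x}{\times}
\newcommand{\ib}{\bar\iota}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\uo}{^{(0)}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\can}{can}

\begin{document}

\title{\bf Hopf Algebroid Symmetry of Depth 2 Extensions without the Frobenius Property}
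\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the symmetries of depth 2 1-morphisms in additive bicategories, assuming only a one sided dual. A bialgebroid occurs if and only if it is finitely generated projective over its base and its Galois maps are bijective. Every such bialgebroid is already the symmetry of an extension of rings which is finitely generated projective on both sides. Every finite Hopf algebroid occurs together with its antipode, whether or not it has a non-degenerate integral. One sided depth 2 and ring extensions of infinite index are treated as well.
\end{abstract}

\section{Introduction}

Irreducible finite index subfactors of depth 2 (D2) are described by finite dimensional Hopf algebras \cite{Szy,Lo}, and reducible ones by weak Hopf algebras \cite{NV}. Kadison and Szlach\'anyi \cite{KSz} carried this over to ring extensions $N\to M$. Under the D2 condition the rings $\End({}_NM_N)$ and $(M\ot_NM)^N$ are dual bialgebroids over the centralizer $M^N$. Kadison \cite{K1,K2} extended the construction to one sided D2 and, for the second ring, to infinite index. Szlach\'anyi \cite{Sz} obtained bialgebroids from \emph{abstract extensions}, that is, from 1-morphisms $\iota$ with a left dual $\ib$ in an additive bicategory $\C$. Here the two rings are $A=\C^2(\iota\x\ib,\iota\x\ib)$ and $B=\C^2(\ib\x\iota,\ib\x\iota)$.

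The \emph{symmetry problem} asks which bialgebroids arise in this way. B\"ohm and Szlach\'anyi \cite{BSz} solved it for \emph{Frobenius} D2 1-morphisms, generalizing work of M\"uger \cite{Mu}. In that case $A$ and $B$ are dual Hopf algebroids, and the Hopf algebroids which occur are those with a two sided non-degenerate integral. Their inverse construction produces a 1-morphism in a bicategory of internal bimodules. Later B\"ohm \cite{B} showed that a finite Hopf algebroid need not have a non-degenerate integral, so the answer does not cover all finite Hopf algebroids. Recently Ghosh and Palcoux \cite{GP} treated connected tensor-generating D2 algebras in finite tensor categories without a Frobenius hypothesis. Those algebras turn out to be Frobenius automatically, and their symmetries are Hopf algebras.

In this paper we solve the symmetry problem for all abstract D2 extensions. Our main result, Theorem \ref{main}, says that the following properties of a left bialgebroid are equivalent:
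\begin{itemize}
\item[i)] it is the symmetry of an abstract D2 extension;
\item[ii)] it is the symmetry of a D2 Galois extension of \emph{rings} $N\subset M$, with $M$ finitely generated projective over $N$ on both sides;
\item[iii)] it is finite, and both it and its co-opposite are $\x_L$-Hopf algebras in the sense of Schauenburg \cite{Sch1}.
\end{itemize}
Each of the two D2 conditions corresponds to one half of iii). The rings in ii) are explicit, and they are finite dimensional if the bialgebroid is. Theorem \ref{infinite} gives the analogous characterization for ring extensions of infinite index.

Without the Frobenius property there need be no antipode. We show that antipodes come from non-degenerate forms with values in an auxiliary object. It follows that \emph{every} finite Hopf algebroid in the sense of \cite{HGD}, with its given antipode, is the symmetry of a ring extension (Theorem \ref{hopf}). If it has a two sided non-degenerate integral then the extension is Frobenius. So even in the case treated in \cite{BSz} the abstract extension can be replaced by an extension of rings.

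Several ingredients have precedents. The bialgebroid structures and the calculus of quasi-bases are those of \cite{Sz,KSz,K1,K2}. That a Galois extension forces the Hopf property was proved for bialgebras, under faithful flatness, in \cite{Sch0}; we need no flatness of the extension. The passage of the Hopf property to the dual is the subject of \cite{Sch2}. By \cite{BaSz} the bialgebroid of a finite Galois extension is a scalar extension, by the centralizer, of the one which acts. Thus the task in ii) is to make the centralizer minimal. We do this with triangular matrices, and obtain projectivity by the familiar passage to the endomorphism ring of a generator. Antipodes were related to dualizing structures in \cite{DS,HGD} and to right module structures on the base in \cite{KP}.

Section \ref{pre} fixes the terminology. Subsection \ref{mon} reduces abstract extensions to monoids, and Subsection \ref{d2} describes their symmetry. Subsection \ref{inv} contains the inverse construction. Antipodes and two limiting examples are the subject of Subsection \ref{anti}. The Appendix shows how to make an extension projective on both sides.

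Rings are associative and unital. We write $\add X$ for the class of retracts of finite direct sums of copies of $X$.

\section{Preliminaries: Bialgebroids and their Galois maps}\label{pre}

A \emph{left bialgebroid} $\A=(A,L,s,t,\gamma,\pi)$ has ring maps $s:L\to A$ and $t:L^{op}\to A$ with commuting images. The bimodule ${}_LA_L$, given by $l\cdot a\cdot l'=s(l)t(l')a$, is a comonoid with coproduct $\gamma(a)=a\di\ot a\dii$ and counit $\pi$. One requires that
\[
a\di t(l)\ot a\dii=a\di\ot a\dii s(l),\qquad
\pi\big(a\,s\pi(a')\big)=\pi(aa')=\pi\big(a\,t\pi(a')\big),
\]
that $\gamma$ is multiplicative, and that $\gamma$ and $\pi$ are unital. We call $\A$ \emph{finite} if ${}_LA$ and $A_L$ are finitely generated projective. Left $A$-modules form a monoidal category under $\ot_L$, with unit $L$ and action $a\cdot l=\pi(as(l))$ on it. In this category $(A,\gamma,\pi)$ is a comonoid.

A \emph{right bialgebroid} $\T=(T,L,\sigma,\tau,\Delta,\eps)$ is the opposite notion \cite{KSz}. Its bimodule structure is $l\cdot h\cdot l'=h\tau(l)\sigma(l')$, and we write $\Delta(h)=h\ui\ot h\uii$. In particular
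\begin{equation}\label{tak}
\begin{gathered}
\sigma(l)h\ui\ot h\uii=h\ui\ot\tau(l)h\uii,\\
\Delta(\sigma(l))=1\ot\sigma(l),\qquad \Delta(\tau(l))=\tau(l)\ot1 .
\end{gathered}
\end{equation}

The symbol $\ot_t$ denotes the tensor product with the relation $at(l)\ot a'=a\ot t(l)a'$, and likewise for $\ot_s$, $\ot_\sigma$, $\ot_\tau$. The \emph{Galois maps} are
\begin{align*}
\rho&:A\ot_tA\to A\ot_LA, & a\ot a'&\mapsto a\di\ot a\dii a',\\
\lambda&:A\ot_sA\to A\ot_LA, & a\ot a'&\mapsto a\di a'\ot a\dii,\\
\chi&:T\ot_\tau T\to T\ot_LT, & h\ot k&\mapsto hk\ui\ot k\uii,\\
\chi'&:T\ot_\sigma T\to T\ot_LT, & h\ot k&\mapsto k\ui\ot hk\uii.
\end{align*}
Bijectivity of $\rho$ is the definition of a $\x_L$-Hopf algebra \cite{Sch1}. We shall use four conditions:
\begin{itemize}
\item[(R)] $A_L$ is finitely generated projective and $\rho$ is bijective;
\item[(L)] ${}_LA$ is finitely generated projective and $\lambda$ is bijective;
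\item[(R$^*$)] ${}_LT$ is projective and $\chi$ is bijective;
\item[(L$^*$)] $T_L$ is projective and $\chi'$ is bijective.
\end{itemize}
Passing to co-opposites exchanges (R) with (L) and (R$^*$) with (L$^*$).

\begin{defi}[{\cite[Definition 4.1]{HGD}}]
A \emph{Hopf algebroid} is a left bialgebroid together with an \emph{antipode}. This is an anti-automorphism $S$ of $A$ such that $S\circ t=s$ and
\begin{equation}\label{ax}
\lambda\big(S(a\di)\ot a\dii\big)=1\ot S(a),\qquad
\rho\big(S^{-1}(a\dii)\ot a\di\big)=S^{-1}(a)\ot1 .
\end{equation}
An isomorphism of the left bialgebroids is \emph{strict} if it intertwines the antipodes.
\end{defi}

By \cite[Proposition 4.2]{HGD} this is equivalent to the definition in \cite{BSz}, and it implies that $\rho$ is bijective. Since $S^{-1}$ is an antipode for the co-opposite, $\lambda$ is bijective too.

We need three facts about a two sided non-degenerate integral $i$ in a Hopf algebroid; see \cite[Lemma 5.2, Theorem 5.5]{HGD} and \cite[Section 2]{BSz}. First,
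\begin{equation}\label{int}
ai=s\pi(a)\,i,\qquad i\di a\ot i\dii=i\di\ot i\dii S(a).
\end{equation}
Second, the maps $\phi\mapsto s\phi(i\di)i\dii$ and $\psi\mapsto t\psi(i\dii)i\di$ are bijections onto $A$ from the $L$-duals of $A_L$ and ${}_LA$, respectively. Third, $s$ and $t$ are Frobenius extensions; in particular $\A$ is finite.

\section{The symmetry of abstract D2 extensions}

\subsection{The monoid of an extension}\label{mon}

Let $Q$ be a monoid in an additive monoidal category $(\V,\ot,\one)$. We suppress coherence isomorphisms and put
\[
\Gamma X=\V(\one,X),\qquad L=\Gamma Q,\qquad A=\V(Q,Q),\qquad T=\Gamma(Q\ot Q).
\]
We describe morphisms by formulas. The letters $x,y,z$ stand for inputs, juxtaposition is multiplication or a module action, and $w\in\Gamma(X\ot Y)$ is written $w^1\ot w^2$. No formula permutes tensor factors, so each defines a morphism of $\V$. For example, if $\mu$ is the multiplication of $Q$, then
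\[
hk:=k^1h^1\ot h^2k^2\qquad(h,k\in T)
\]
means $(\mu\ot\mu)\circ(Q\ot h\ot Q)\circ k$. This product makes $T$ a ring. Also $A$ is a ring under composition, and $L$ under the multiplication of $Q$.

\begin{defi}
The monoid $Q$ is \emph{right D2} if $Q\ot Q\in\add Q$ as a left $Q$-module, and \emph{left D2} if this holds for right $Q$-modules. It is \emph{D2} if it is both.
\end{defi}

A ring extension $N\to M$ is a monoid $M$ in the category of $N$-bimodules. For it we recover the definitions of \cite{KSz}, with $L=M^N$, $A=\End({}_NM_N)$ and $T=(M\ot_NM)^N$.

An abstract extension $\iota$ comes with $\mathrm{ev}:\ib\x\iota\to s_0(\iota)$ and $\mathrm{coev}:t_0(\iota)\to\iota\x\ib$. These make $Q=\iota\x\ib$ a monoid in the category of endomorphisms of $t_0(\iota)$, and $A$ is the ring of the Introduction. The duality relations give bijections
\begin{align*}
\C^2(\iota,\iota)&\to L,& l&\mapsto(l\x\ib)\circ\mathrm{coev},\\
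B&\to T,& b&\mapsto(\iota\x b\x\ib)\circ(\mathrm{coev}\x\mathrm{coev}).
\end{align*}
Both are ring isomorphisms. For the second, note that $\iota\x b\x\ib$ is a $Q$-bimodule map, so it equals $x\ot y\mapsto xh^1\ot h^2y$, where $h$ is the image of $b$.

As in \cite{BSz}, $\iota$ is right D2 if $\ib\x\iota\x\ib\in\add\ib$, and left D2 if $\iota\x\ib\x\iota\in\add\iota$. Applying $\iota\x-$, respectively $-\x\ib$, shows that $Q$ is then right, respectively left, D2. Conversely, a right or left D2 ring extension is an abstract extension of the same kind, namely the 1-morphism ${}_NM_M$ in the bicategory of bimodules.

Reversing the tensor product of $\V$ exchanges the two D2 conditions. We call the statement so obtained the \emph{mirror image}, and mostly treat the right D2 case only.

\subsection{The depth 2 case}\label{d2}

Let $Q$ be right D2. Choose finitely many left $Q$-module maps $p_j:Q\ot Q\to Q$ and $i_j:Q\to Q\ot Q$ with $\sum_j i_jp_j=\mathrm{id}$. Then $\alpha_j=p_j(1\ot-)\in A$ and $q_j=i_j(1)\in T$ form a \emph{quasi-basis}:
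\begin{equation}\label{qb}
x\ot y=\sum_j x\,\alpha_j(y)\,q_j^1\ot q_j^2 .
\end{equation}
Conversely, (\ref{qb}) implies right D2. Define
\begin{gather*}
s(l)(x)=lx,\qquad t(l)(x)=xl,\qquad \pi(a)=a(1),\\
\sigma(l)=1\ot l,\qquad \tau(l)=l\ot1,\qquad \eps(h)=h^1h^2,
\end{gather*}
and the pairing $\pa ha=h^1a(h^2)\in L$. From (\ref{qb}) we get
\begin{equation}\label{db}
a=\sum_j t\big(\pa{q_j}a\big)\alpha_j,\qquad h=\sum_j q_j\,\tau\big(\pa h{\alpha_j}\big).
\end{equation}
So $A_L$ and ${}_LT$ are finitely generated projective, and the pairing identifies each with the $L$-dual of the other.

\begin{lemma}\label{three}
For objects $X,Z$ and a right $Q$-module $Y$, the following maps are bijective:
\begin{align*}
\text{a)}\quad& A\ot_L\V(X,Q)\to\V(Q\ot X,Q), & a\ot f&\mapsto a(x)f(y),\\
\text{b)}\quad& \V(Y,Z)\ot_tA\to\V(Y\ot Q,Z), & f\ot a&\mapsto f\big(y\,a(x)\big),\\
\text{c)}\quad& \Gamma(Y\ot X)\ot_LT\to\Gamma(Y\ot Q\ot X), & w\ot h&\mapsto w^1h^1\ot h^2\ot w^2 .
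\end{align*}
In b) the relation is $f(-\,l)\ot a=f\ot t(l)a$, and in c) we use $w\cdot l=w^1l\ot w^2$.
\end{lemma}

\begin{proof}
The inverses are, in order,
\begin{gather*}
F\mapsto\sum_j\alpha_j\ot q_j^1F(q_j^2\ot-),\qquad
F\mapsto\sum_jF(-\,q_j^1\ot q_j^2)\ot\alpha_j,\\
v\mapsto\sum_j\big(v^1\alpha_j(v^2)\ot v^3\big)\ot q_j .
\end{gather*}
Each is a right inverse by (\ref{qb}) and a left inverse by (\ref{db}).
\end{proof}

Part a) identifies $A\ot_LA$ with $\V(Q\ot Q,Q)$. Part c), for $Y=Q\ot Q$ and $X=\one$, identifies $T\ot_LT$ with $\Gamma(Q^{\ot3})$ by $h\ot k\mapsto h^1\ot h^2k^1\ot k^2$. Under these identifications define coproducts by
\begin{equation}\label{cop}
a\di(x)\,a\dii(y)=a(xy),\qquad \Delta(h)=h^1\ot1\ot h^2 .
\end{equation}
These are the structures of \cite{Sz,KSz}.

\begin{theorem}\label{direct}
Let $Q$ be right D2. Then $\A(Q)=(A,L,s,t,\gamma,\pi)$ is a left bialgebroid satisfying {\rm(R)}, and $\T(Q)=(T,L,\sigma,\tau,\Delta,\eps)$ is a right bialgebroid satisfying {\rm(R$^*$)}. They are dual; in particular $\T(Q)$ determines $\A(Q)$. If $Q$ is D2 then {\rm(L)} and {\rm(L$^*$)} hold as well, and $T_L$ is finitely generated.
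\end{theorem}

\begin{proof}
By Lemma \ref{three} the triple tensor powers of $A$ and $T$ are $\V(Q^{\ot3},Q)$ and $\Gamma(Q^{\ot4})$. Bilinearity, unitality and the axioms for the counits are read off from the definitions. In each remaining axiom both sides have the same image, as follows.
\[
\begin{array}{lll}
&\A(Q)&\T(Q)\\
\text{coassociativity}& a(xyz)& h^1\ot1\ot1\ot h^2\\
\text{moving }l\text{ across }\ot_L\quad& a(xly)& h^1\ot l\ot h^2\\
\text{multiplicativity}& a(a'(xy))\quad& k^1h^1\ot1\ot h^2k^2
\end{array}
\]

Next, $\rho(a\ot a')$ is identified with $a\di(x)\,a\dii(a'(y))=a(x\,a'(y))$. Hence $\rho$ is the bijection b) for $Y=Z=Q$. Likewise $\chi(h\ot k)$ is identified with
\[
k^{(1)1}h^1\ot h^2k^{(1)2}k^{(2)1}\ot k^{(2)2}=k^1h^1\ot h^2\ot k^2 .
\]
Hence $\chi$ is the bijection c) for $Y=X=Q$, with its two arguments written in the other order.

By (\ref{cop}) the pairing satisfies
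\begin{gather*}
\pa h{s(l)}=\eps(\sigma(l)h),\qquad \pa h{t(l)}=\eps(h)l,\qquad \pa1a=\pi(a),\\
\pa h{aa'}=\pa{h\ui\sigma(\pa{h\uii}{a'})}a,\qquad
\gamma(a)=\sum_j\alpha_j\ot a_j ,
\end{gather*}
where $a_j=q_j^1a(q_j^2\,-)$ is characterized by $\pa k{a_j}=\pa{q_jk}a$ for all $k$. These are the formulas defining the dual left bialgebroid of $\T(Q)$ on $\Hom({}_LT,{}_LL)$ \cite{KSz}.

The last assertion is the mirror image of what has been proved. The coproducts (\ref{cop}) do not depend on the side used.
\end{proof}

We call $\A(Q)$ the \emph{symmetry} of $Q$, or of the extension that $Q$ comes from.

\subsection{The inverse construction}\label{inv}

We first construct a monoid from a left bialgebroid, and then a ring extension from a right bialgebroid.

\begin{prop}\label{monoid}
Let $\A$ satisfy {\rm(R)}, and let $\V$ be the opposite of the category of left $A$-modules. The comonoid $(A,\gamma,\pi)$ is a right D2 monoid $Q$ in $\V$ with $\A(Q)\cong\A$. If {\rm(L)} holds too, then $Q$ is D2.
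\end{prop}

\begin{proof}
Choose a finite dual basis $a'=\sum_jt(\phi_j(a'))\alpha_j$ of $A_L$. Define maps $p_j:A\ot_LA\to A$ and $i_j:A\to A\ot_LA$ by
\[
p_j\big(\rho(a\ot a')\big)=a\,t(\phi_j(a')),\qquad i_j(a)=\rho(a\ot\alpha_j).
\]
Then $\sum_ji_jp_j=\mathrm{id}$. We have
\begin{gather*}
\rho(ba\ot a')=\gamma(b)\rho(a\ot a'),\qquad
(\gamma\ot A)\rho(a\ot a')=a\di\ot\rho(a\dii\ot a'),
\end{gather*}
and $\gamma(at(l))=a\di\ot a\dii t(l)$. So $p_j$ and $i_j$ are $A$-linear and left $A$-colinear. In $\V$ they are maps of left $Q$-modules, and therefore $Q$ is right D2. The mirror argument applies to (L).

Evaluation at $1$ identifies $\V(X,Q)=\Hom_A(A,X)$ with $X$. This gives ring isomorphisms $\V(Q,Q)\cong A$ and $\Gamma Q\cong L$. The morphism $f(x)g(y)$ corresponds to $f\ot g\in X\ot_LY$, because $\gamma(1)=1\ot1$. Thus left and right multiplication by $l$ correspond to $s(l)$ and $t(l)$. Finally, $a(xy)$ and $a(1)$ correspond to $\gamma(a)$ and $\pi(a)$.
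\end{proof}

This monoid is a model for every monoid with the same symmetry. By the \emph{standard invariant} of $Q$ we mean the groups $\V(Q^{\ot m},Q^{\ot n})$ for $m\ge0$ and $n\ge1$, with composition, tensor product, and the multiplication and unit of $Q$.

\begin{prop}
Two right D2 monoids have isomorphic standard invariants if and only if they have isomorphic symmetries.
\end{prop}

\begin{proof}
The symmetry is defined in terms of the standard invariant. Conversely, consider the contravariant functor $F=\V(-,Q)$ to left $A$-modules. The map $FX\ot_LFY\to F(X\ot Y)$, $f\ot g\mapsto f(x)g(y)$, is $A$-linear by (\ref{cop}). It is bijective for $X=Q^{\ot m}$ by Lemma \ref{three} a) and induction. So $F$ is strong monoidal on the powers of $Q$, and it takes $Q$ to the monoid of Proposition \ref{monoid}. The map $\V(X,Z)\to\Hom_A(FZ,FX)$ is bijective for $Z=Q$, hence for all $Z\in\add Q$. This includes $Z=Q^{\ot n}$ for $n\ge1$.
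\end{proof}

The construction of rings needs no finiteness. Following \cite{K2}, call $N\to M$ \emph{right D2 in the wide sense} if the $M$-$N$ bimodule $M\ot_NM$ is a retract of a possibly infinite direct sum of copies of $M$. The left version is the mirror image. In the right case (\ref{qb}) holds for a family such that, for each $y$, almost all $\alpha_j(y)$ vanish. By \cite[Section 2]{K2} the formulas above still define a right bialgebroid $\T(M)$, with ${}_LT$ projective.

We call $N\subset M$ \emph{Galois} if $N=\{m\in M\mid m\ot1=1\ot m\text{ in }M\ot_NM\}$. For a right D2 extension, (\ref{qb}) shows that this set is the ring of invariants $\{m\mid a(m)=m\,a(1)\text{ for all }a\in A\}$.

\begin{theorem}\label{infinite}
A right bialgebroid $\T$ is isomorphic to $\T(M)$ for some ring extension $N\to M$ which is right D2 in the wide sense if and only if it satisfies {\rm(R$^*$)}. In that case one extension can be chosen with all of the following properties.
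\begin{itemize}
\item[i)] It is Galois and $M_N$ is projective.
\item[ii)] If ${}_LT$ is finitely generated, then it is right D2 and $M_N$ is finitely generated.
\item[iii)] If $\T$ satisfies {\rm(L$^*$)}, then it is left D2 in the wide sense. It is left D2 if moreover $T_L$ is finitely generated.
\end{itemize}
\end{theorem}

\begin{proof}
For necessity, note that all sums in the proof of Lemma \ref{three} c) remain finite for a ring extension in the wide sense. So $\chi$ is bijective by the calculation in Theorem \ref{direct}.

Now let $\T$ satisfy (R$^*$).

\emph{Step 1: the rings.} By (\ref{tak}), $U=T\ot_LT$ is a $T$-bimodule under
\[
x(h\ot k)y=hy\ui\ot xky\uii .
\]
Put
\[
M=\begin{pmatrix}T&U\\0&T\end{pmatrix},\qquad
N=\begin{pmatrix}\tau(L)&T\ot1\\0&\tau(L)\end{pmatrix}.
\]
Embed $T$ diagonally in $M$, and regard $M$ as an $L$-bimodule through $\sigma$. Define $\delta:M\to M\ot_LT$, $m\mapsto m\uo\ot m\ui$, to be $\Delta$ on the diagonal entries and $T\ot\Delta$ on $U$. The axioms of $\T$ show that $\delta$ is a coassociative counital coaction, and that
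\begin{gather*}
\sigma(l)m\uo\ot m\ui=m\uo\ot\tau(l)m\ui,\\
\delta(mm')=m\uo m'{}\uo\ot m\ui m'{}\ui .
\end{gather*}
If $\Delta(v)=v\ot1$ then $v=\tau\eps(v)$. If $u\in U$ and $\delta(u)=u\ot1$, applying $\eps$ to the middle factor gives $u\in T\ot1$. Hence $N=\{m\mid\delta(m)=m\ot1\}$. It is a subring, and it commutes with $\sigma(L)$.

\emph{Step 2: the centralizer is $\sigma(L)$.} An element of $M^N$ commutes with $\mathrm{diag}(1,0)$, so it has the form $\mathrm{diag}(v,w)$. It also commutes with $1\ot1\in U$, which means $1\ot v=\Delta(w)$. Applying $\eps$ to either factor gives $v=w=\sigma\eps(v)$.

\emph{Step 3: the D2 property.} Multiplication $T\ot_\tau N\to M$ is bijective. On the diagonal this is clear. In the corner it sends $x\ot(h\ot1)$ to $h\ot x$, and $\tau(l)(h\ot1)=h\sigma(l)\ot1$, so it is the flip onto $U$. Thus $M_N$ is projective, and it is finitely generated if ${}_LT$ is. Moreover $M\ot_NM\cong T\ot_\tau M$. Under this identification the map
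\[
\can:M\ot_NM\to M\ot_LT,\qquad m\ot m'\mapsto mm'{}\uo\ot m'{}\ui
\]
is $\chi$ on the diagonal entries. In the corner it is $x\ot(h\ot k)\mapsto h\ot\chi(x\ot k)$. So $\can$ is bijective.

It is an $M$-$N$ bimodule map, where both rings act on the first factor of $M\ot_LT$. Since ${}_LT$ is projective, the extension is right D2 in the wide sense, and right D2 if ${}_LT$ is finitely generated. It is Galois because $\can(m\ot1)=m\ot1$ and $\can(1\ot m)=\delta(m)$.

\emph{Step 4: the bialgebroid.} By Step 2 and projectivity, $(M\ot_LT)^N=\sigma(L)\ot_LT\cong T$. Therefore
\[
\theta:T\to(M\ot_NM)^N,\qquad \theta(h)=h^{[1]}\ot h^{[2]}:=\can^{-1}(1\ot h)
\]
is bijective. Multiplicativity of $\delta$ gives
\begin{equation}\label{tr}
\can\big(h^{[1]}\ot h^{[2]}m\big)=m\uo\ot hm\ui .
\end{equation}
Hence $\can(k^{[1]}h^{[1]}\ot h^{[2]}k^{[2]})=1\ot hk$, so $\theta$ is multiplicative. Directly from the definition,
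\[
\theta\sigma(l)=1\ot\sigma(l),\qquad\theta\tau(l)=\sigma(l)\ot1,\qquad h^{[1]}h^{[2]}=\sigma\eps(h).
\]
The bijection $(\can\ot_LT)\circ(M\ot_N\can)$ sends $h^{[1]}\ot1\ot h^{[2]}$ to $1\ot\Delta(h)$. It sends $h^{[1]}\ot h^{[2]}k^{[1]}\ot k^{[2]}$ to $1\ot h\ot k$. By (\ref{cop}), $\theta$ preserves the coproduct. So $(\theta,\sigma)$ is an isomorphism $\T\to\T(M)$.

\emph{Step 5: the other side.} Assume (L$^*$), and consider the $N$-$M$ bimodule map
\[
T\ot_LM\to M\ot_NM,\qquad h\ot m\mapsto h^{[1]}\ot h^{[2]}m .
\]
By (\ref{tr}) its composite with $\can$ is $\chi'$ on the diagonal entries and $T\ot\chi'$ in the corner. So it is bijective, and iii) follows from the projectivity of $T_L$.
\end{proof}

\begin{theorem}\label{main}
For a left bialgebroid $\A$ the following are equivalent.
\begin{itemize}
\item[i)] $\A$ is isomorphic to the symmetry of an abstract right D2 extension.
\item[ii)] $\A$ is isomorphic to the symmetry of a right D2 Galois ring extension $N\subset M$ such that ${}_NM$ and $M_N$ are finitely generated projective.
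\item[iii)] $\A$ satisfies {\rm(R)}.
\end{itemize}
The same holds with ``left D2'' and {\rm(L)}, and also with ``D2'' and both {\rm(R)} and {\rm(L)}. If $\A$ is a finite dimensional bialgebroid over a field, then $N$ and $M$ can be chosen to be finite dimensional algebras.
\end{theorem}

\begin{proof}
The implication ii)$\Rightarrow$i) was noted in Subsection \ref{mon}, and i)$\Rightarrow$iii) is Theorem \ref{direct}.

Assume iii). Proposition \ref{monoid} gives a right D2 monoid $Q$ with $\A(Q)\cong\A$. By Theorem \ref{direct}, $\T(Q)$ satisfies (R$^*$) and ${}_LT$ is finitely generated. Theorem \ref{infinite} then gives a right D2 Galois extension with $M_N$ finitely generated projective and $\T(M)\cong\T(Q)$. Taking duals, we get $\A(M)\cong\A$. By Proposition \ref{app} we may replace the extension by one which is finitely generated projective on both sides.

If (L) holds as well, each of these steps also yields the left D2 property. The case of (L) alone is the mirror image. All the constructions preserve finite dimensionality.
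\end{proof}

\subsection{Antipodes}\label{anti}

We replace the Frobenius map by a form whose values need not lie in the unit object.

\begin{defi}
A morphism $e:Q\to D$ of $\V$ is a \emph{non-degenerate form} if both $a\mapsto e(a(x)y)$ and $a\mapsto e(x\,a(y))$ are bijections $A\to\V(Q\ot Q,D)$. Its \emph{transposition} is the bijection $S_e:A\to A$ defined by
\begin{equation}\label{transp}
e\big(a(x)\,y\big)=e\big(x\,S_e(a)(y)\big).
\end{equation}
\end{defi}

For a Frobenius 1-morphism, the second evaluation $\iota\x\ib\to t_0(\iota)$ is such a form, with $D=\one$.

\begin{prop}\label{form}
If $Q$ is D2 and $e$ is a non-degenerate form, then $S_e$ is an antipode for $\A(Q)$.
\end{prop}

\begin{proof}
Write $S=S_e$. By (\ref{transp}), $S$ is anti-multiplicative and $S\circ t=s$. By Lemma \ref{three} a), the axioms (\ref{ax}) say that
\begin{equation}\label{ax2}
\begin{aligned}
S(a\di)\big(a\dii(x)\,y\big)&=x\,S(a)(y),\\
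S^{-1}(a\dii)\big(x\,a\di(y)\big)&=S^{-1}(a)(x)\,y .
\end{aligned}
\end{equation}
The maps $F\mapsto e(zF(-))$ and $F\mapsto e(F(-)z)$ on $\V(X,Q)$ are injective for $X=Q$. Hence they are injective for $X=Q\ot Q\in\add Q$. So (\ref{ax2}) follows from
\begin{align*}
e\big(z\,S(a\di)(a\dii(x)y)\big)&=e\big(a(zx)\,y\big)=e\big(zx\,S(a)(y)\big),\\
e\big(S^{-1}(a\dii)(x\,a\di(y))\,z\big)&=e\big(x\,a(yz)\big)=e\big(S^{-1}(a)(x)\,yz\big).\qedhere
\end{align*}
\end{proof}

For the converse we use two descriptions of an endomorphism ring.

\begin{lemma}\label{end}
Let $N\to M$ be right D2 and $E=\End({}_NM)$. The maps
\begin{align*}
A\ot_LM&\to E,& a\ot m&\mapsto a(-)\,m,\\
A\ot_tM&\to E,& a\ot m&\mapsto a(-\,m)
\end{align*}
are bijective. In the second, the relation is $at(l)\ot m=a\ot ml$.
\end{lemma}

\begin{proof}
By (\ref{qb}) and (\ref{db}), the first has inverse $f\mapsto\sum_j\alpha_j\ot q_j^1f(q_j^2)$. The bijection $\rho$ is right $A$-linear in the second factor. The second map is the composite of the first with $\rho\ot_AM$.
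\end{proof}

\begin{prop}\label{conv}
Let $N\to M$ be D2 with ${}_NM$ finitely generated projective. Every antipode $S$ of $\A(M)$ is the transposition of a non-degenerate form $e:M\to D$. Moreover $m\mapsto e(-\,m)$ is a bijection $M\to\Hom({}_NM,{}_ND)$.
\end{prop}

\begin{proof}
Let $X$ be $L$ with the right $A$-action $l\cdot a=\pi(S(a)s(l))$. Since $1\cdot t(l)=l$, the module $X$ is free over $t(L)$ on the generator $1$. Define the $N$-bimodule $D=X\ot_AM$, and put $e(m)=1\ot m$. From $1\cdot a=1\cdot t\pi S(a)$ we obtain
\[
e\big(a(m)\big)=e\big(m\,\pi S(a)\big).
\]
Apply $e$ to the second identity of (\ref{ax2}). This gives
\begin{equation}\label{adj}
e\big(S^{-1}(a)(x)\,y\big)=e\big(x\,a\di(y)\,\pi(a\dii)\big)=e\big(x\,a(y)\big).
\end{equation}

Since ${}_NM$ is finitely generated projective, the natural map $X\ot_AE\to\Hom({}_NM,{}_ND)$ is bijective. The second bijection in Lemma \ref{end} is left $A$-linear, so
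\[
X\ot_AE\cong X\ot_tM\cong M .
\]
The resulting bijection $M\to\Hom({}_NM,{}_ND)$ is $m\mapsto e(-\,m)$. It is an $N$-bimodule map. Applying $\Hom_{N\text{-}N}(M,-)$ and the hom-tensor adjunction, we see that $a\mapsto e(x\,a(y))$ is a bijection from $A$ to $\Hom_{N\text{-}N}(M\ot_NM,D)$. By (\ref{adj}) so is $a\mapsto e(a(x)y)$, and $S_e=S$.
\end{proof}

\begin{theorem}\label{hopf}
A Hopf algebroid $(\A,S)$ is strictly isomorphic to $(\A(Q),S_e)$, for some abstract D2 extension with a non-degenerate form $e$, if and only if it is finite. The extension can then be taken to be a ring extension $N\subset M$ as in Theorem \ref{main} ii).

If $(\A,S)$ has a two sided non-degenerate integral $i$, then this ring extension is Frobenius, with Frobenius map $i:M\to N$, and $S=S_i$.
\end{theorem}

\begin{proof}
Finiteness is necessary by Theorem \ref{direct}. A finite Hopf algebroid satisfies (R) and (L), so the converse follows from Theorem \ref{main} and Proposition \ref{conv}.

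Now identify $\A$ with $\A(M)$ and let $i$ be the integral. By (\ref{int}), each element $n=i(m)$ satisfies $a(n)=a(1)n$ for all $a\in A$. The mirror image of (\ref{qb}) gives $n\ot1=1\ot n$. So $n\in N$, as the extension is Galois.

By non-degeneracy of $i$ there is $\phi$ in the $L$-dual of $A_L$ with $s\phi(i\di)i\dii=1$. Write $\phi=\pa h-$ with $h\in T$. Then $h^1i(h^2x)=x$ for all $x\in M$. By the mirror argument there is $k\in T$ with $i(xk^1)k^2=x$. Now
\[
h=h^1\ot i(h^2k^1)k^2=h^1i(h^2k^1)\ot k^2=k .
\]
Thus $i$ is a Frobenius map with dual bases $h$. The second identity of (\ref{int}) reads $i(a(x)y)=i(x\,S(a)(y))$, that is, $S=S_i$.
\end{proof}

The transposition $S_i$ is the antipode attached to a Frobenius ring extension in \cite[Section 3]{HGD} and \cite{BSz}. So the last assertion strengthens the inverse construction of \cite{BSz}.

We close with two examples which show the limits of these results. Let $\Bbbk$ be a field and $K=\Bbbk[u,v]/(u,v)^2$. The ring $K$ is local, and the $K$-module $K^*=\Hom_\Bbbk(K,\Bbbk)$ is not projective.

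\begin{ex}
\emph{The Galois maps in Theorem \ref{main} cannot be replaced by an antipode.} The extension $\Bbbk\subset K$ is D2, with $A=\End_\Bbbk K$. An antipode would give an isomorphism of $K$-modules $K\cong\Hom_\Bbbk(K,D)$, by Proposition \ref{conv}. This forces $\dim D=1$ and $K\cong K^*$, which is false.
\end{ex}

\begin{ex}
\emph{``Projective'' in Theorem \ref{main} ii) cannot be replaced by ``free''.} Let $A=K\ot_\Bbbk K$ be the Hopf algebroid over $K$ of \cite{Lu}, whose antipode is the flip. It is finite, so Theorem \ref{hopf} applies. It is not covered by \cite{BSz}, because $s:K\to A$ is not a Frobenius extension (compare \cite{B}).

Suppose it is the symmetry of a D2 extension $N\subset M$ for which ${}_NM$ and $M_N$ are generators. Then $M^N=K$ and $\Bbbk$ is central in $M$. By Lemma \ref{end},
\[
K\ot_\Bbbk M\to\End({}_NM),\qquad c\ot m\mapsto(x\mapsto cxm)
\]
is bijective. Since ${}_NM$ is a generator, there is a left $N$-linear map $f:M\to N$ with $f(1)=1$. Let it correspond to $\sum_rc_r\ot m_r$. Then $\sum_rc_rm_r=1$. As the values of $f$ commute with $K$, we also have $\sum_rcc_r\ot m_r=\sum_rc_r\ot m_rc$ for all $c\in K$.

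For any left $M$-module $Y$, the map $y\mapsto\sum_rc_r\ot m_ry$ is therefore a $K$-linear section of $K\ot_\Bbbk Y\to Y$. So every left $M$-module is projective over $K$. By the mirror argument $M_K$ is projective, hence free. But then the left $M$-module $\Hom_\Bbbk(M,\Bbbk)$ has $K^*$ as a direct summand over $K$, a contradiction.
\end{ex}

\section{Appendix: Passing to a projective extension}

\begin{prop}\label{app}
Let $N\subset M$ be a right D2 Galois extension with $M_N$ finitely generated projective. Then there is a right D2 Galois extension $N'\subset M'$ with $\A(M')\cong\A(M)$ such that ${}_{N'}M'$ and $M'_{N'}$ are finitely generated projective. It is left D2 if $N\subset M$ is, and finite dimensional if $M$ is.
\end{prop}

\begin{proof}
In this proof $\ot$ means $\ot_N$, and $\Hom_N$ refers to left modules. Let $W$ be the left $N$-module $N\oplus M$. By right D2, $M\ot W\in\add W$. For an $N$-bimodule $X$ put
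\[
\Psi X=\Hom_N(W,X\ot W).
\]
The products $f\cdot g=(X\ot g)\circ f\in\Psi(X\ot Y)$, for $f\in\Psi X$ and $g\in\Psi Y$, are natural and associative. So $N'=\Psi N$ and $M'=\Psi M$ are rings, and $\Psi$ is a lax monoidal functor to $N'$-bimodules.

The map
\[
\Psi X\ot_{N'}\Hom_N(W,V)\to\Hom_N(W,X\ot V)
\]
is natural in $V$ and bijective for $V=W$, hence for all $V\in\add W$. Taking $V=M^{\ot n}\ot W$ shows that $\Psi$ is strong monoidal on the powers of $M$. It therefore carries right and left quasi-bases to quasi-bases. It also induces a morphism of bialgebroids $\A(M)\to\A(M')$.

\emph{The symmetry.} On the base rings this morphism sends $l\in M^N$ to $(w\mapsto l\ot w)$, so it is injective there. Let $f\in M'$ commute with $N'$. Put $w_0=(1,0)$, and let $l\in M$ be the component of $f(w_0)$ in $M\ot N$. For $w\in W$, the map $f$ commutes with the endomorphism $(n,m)\mapsto nw$ of $W$. Evaluating at $w_0$ gives $f(w)=l\ot w$. Since $f$ is $N$-linear, $l\in M^N$. Thus the base rings are isomorphic.

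Now use (\ref{db}) for both extensions. Every element of $\End({}_{N'}M'_{N'})$ has the form $\sum_jt(\Psi l_j)\Psi\alpha_j$, so the morphism is surjective. If $\Psi a=0$ then all $\pa{q_j}a$ vanish, so $a=0$.

\emph{The Galois property.} The diagram $W\to M\ot W\rightrightarrows M\ot M\ot W$, whose maps insert $1$, is an equalizer. On the summand $N$ this is the hypothesis. On the summand $M$, the equation $z^1\ot1\ot z^2=1\ot z^1\ot z^2$ implies $z=1\ot z^1z^2$. Applying the left exact functor $\Hom_N(W,-)$ shows that $N'\subset M'$ is Galois.

\emph{Projectivity.} The left $N'$-module $M'=\Hom_N(W,M\ot W)$ is finitely generated projective because $M\ot W\in\add W$. For the other side let $M^*=\Hom(M_N,N_N)$. This is an $N$-$M$ bimodule which is finitely generated projective as a left $N$-module. We have $M\ot W\cong\Hom_N(M^*,W)$, and hence
\[
M'\cong\Hom_N(M^*\ot W,W)
\]
as right $N'$-modules. Now
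\[
M^*\ot W\cong M^*\oplus\big(M^*\ot_M(M\ot M)\big).
\]
By right D2 this left $N$-module lies in $\add M^*\subset\add N\subset\add W$. So $M'_{N'}$ is finitely generated projective too. The statement about dimensions is clear from the construction.
\end{proof}

\end{document}
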